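\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lie}{\mathcal L_X}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ini}{in}

\title{The unitary rank of fibred surfaces: gonality and Xiao's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the unitary rank $u_f$, and hence the relative irregularity, of a non-isotrivial fibred surface of genus $g$ whose general fibre has a primitive pencil of degree $d=o(g)$. If the pencil is Maroni-general we prove Xiao's conjectural bound in the asymptotic form $u_f\le g/2+o(g)$. For arbitrary Maroni type and $d\to\infty$ we obtain the coefficient $13/25$. If the cotangent bundle is semistable on the fibre we obtain the coefficient $(d+1)/2d$, and we show that it is attained for every odd prime $d$.
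\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon S\to B$ be a non-isotrivial fibred surface with general fibre $F$ of genus $g\ge 2$. Its Hodge bundle splits as $f_*\omega_f=\mathcal A\oplus\mathcal U$, with $\mathcal A$ ample and $\mathcal U$ unitary flat \cite{Fuj,CD}. We are concerned with the following invariants:
\begin{itemize}
\item[-] the relative irregularity $q_f=q(S)-g(B)$;
\item[-] the unitary rank $u_f=\rk\mathcal U$, which satisfies $u_f\ge q_f$;
\item[-] the gonality and the Clifford index $c_f$ of $F$, which differ by $2$ or $3$ \cite{CM}.
\end{itemize}
Riva and Stoppino \cite{RS} proved slope inequalities involving $q_f$, $u_f$ and $c_f$. They pointed out that the possible size of $q_f$ and $u_f$, given $g$ and $c_f$, is unknown. This is the problem we study.

Xiao \cite{Xiao2} proved that $q_f\le (g+1)/2$ when $B=\PP^1$, and conjectured the same over any base. This holds for hyperelliptic and bielliptic fibrations \cite{Cai}, but there are counterexamples in small genus \cite{Pir,AP}. The \emph{modified Xiao conjecture} of \cite{BGN} predicts $q_f\le g/2+1$. The general bounds in the literature are
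\begin{equation}\label{known}
u_f\le\frac{5g+1}{6}\quad\text{\cite{Xiao1,CLZ}},\qquad\qquad u_f\le g-c_f\quad\text{\cite{BGN,GST}}.
\end{equation}
The second one settles the conjecture for maximal Clifford index, but gives very little when $c_f$ is small with respect to $g$. In that range the coefficient $1/2$ is false for $u_f$: the trigonal families of \cite{CD,Lu} have $u_f\sim 2g/3$. The behaviour of $u_f$ for non-maximal Clifford index is asked for in \cite[Section 1]{GST}, and \cite[Section 5]{RS} observes that the known families with large unitary rank have $c_f\le 1$.

\bigskip

We call a pencil $z\colon F\to\PP^1$ \emph{primitive} if it does not factor through an intermediate curve, and \emph{Maroni-general} if its scrollar invariants differ by at most one. A pencil is primitive if its degree is prime, or if it is simply branched, or if it computes the gonality of a curve that covers no other irrational curve. Both conditions hold on a dense open subset of each Hurwitz space \cite{Bal}. Our results are the following.

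\begin{thm*}[Theorems \ref{maroni} and \ref{general}]
For every $\varepsilon>0$ there is a constant $M$ with the following property. Suppose that $F$ has a primitive pencil of degree $d\le g/M$.
\begin{enumerate}
\item If the pencil is Maroni-general, then $q_f\le u_f\le\left(\frac12+\varepsilon\right)g$.
\item If $d\ge M$, then $q_f\le u_f\le\left(\frac{13}{25}+\varepsilon\right)g$.
\end{enumerate}
\end{thm*}

\begin{thm*}[Theorems \ref{semistable} and \ref{examples}]
Suppose that $F$ has a primitive pencil of degree $d$ and that $\Omega^1_S|_F$ is semistable. Then
\begin{equation}\label{sharp}
u_f\le \frac g2+\frac{g-1}{2d}+\frac{d-1}{2}.
\end{equation}
For every odd prime $d$ there are such fibrations, of gonality $d$ and arbitrarily large genus, with
$$u_f=\frac g2+\frac{g}{2d}\qquad\text{and}\qquad q_f=0 .$$
\end{thm*}

\begin{rem}
We compare these statements with the earlier ones.
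\begin{itemize}
\item Part (1) is an asymptotic counterpart, in each gonality $d=o(g)$, of the theorem of \cite{BGN} on fibres of maximal Clifford index. It covers in particular every fixed gonality.
\item Part (2) replaces the coefficient $5/6$ of \eqref{known} by $0.52$, with no assumption on the scrollar invariants.
\item The examples show that $u_f-g/2$ can grow linearly in $g$ for fixed, arbitrarily large Clifford index. Thus the hypothesis of Maroni-generality cannot be dropped from part (1). For $d=3$ they are essentially the families of \cite{CD,Lu}.
\end{itemize}
\end{rem}

\begin{rem}
We do not prove the modified Xiao conjecture. Parts (1) and (2) are asymptotic, and they say nothing about imprimitive pencils or about gonality comparable to $g$. We do not expect $13/25$ to be optimal; see Remark \ref{window}.
\end{rem}

The method is as follows. The flat forms lift to sections of $E=\Omega^1_S|_F$, and their wedge products are holomorphic forms on $F$. By the linear version of Kneser's addition theorem, a primitive pencil forces these products to span a large space. This gives \eqref{sharp}, unless $E$ has a destabilizing line subbundle $\omega_F(-D)$. In the language of \cite{GA,BGN}, the divisor $D$ then supports the deformation. The subbundle defines a foliation, and differentiating along its leaves shows that many flat forms descend to models of $F$ with cusps along $D$. We bound their number by a Clifford-type inequality for singular models. In the Maroni-general case we also use a Pl\"ucker-type count for the jets of the flat forms in both directions on the surface.

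Section \ref{sec:curves} contains the results on a single curve, and Section \ref{sec:forms} studies the foliation. The bounds are proved in Section \ref{sec:bounds}, and the examples are in Section \ref{sec:ex}.

\begin{nota}
Fibred surfaces are complex and projective. By the general fibre we mean the geometric generic fibre. Splitting types of bundles on $\PP^1$ are written in non-increasing order.
\end{nota}

\section{Clifford-type inequalities for curves with a primitive pencil}\label{sec:curves}

\subsection{Preliminaries on splitting types}

Let $F$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field $\Bbbk$ of characteristic zero. Let $z\colon F\to\PP^1$ be a primitive pencil of degree $d\ge2$, and put $\KK=\Bbbk(z)\subset\LL=\Bbbk(F)$. We write
$$z_*\omega_F=\bigoplus_{i=1}^{d-1}\OO(e_i)\oplus\OO(-2),\qquad z_*\OO_F=\OO\oplus\bigoplus_{i=1}^{d-1}\OO(-e_i-2),$$
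where $e_1\ge\dots\ge e_{d-1}\ge-1$ are the scrollar invariants. Then
\begin{equation}\label{scroll}
g=\sum_{i=1}^{d-1}(e_i+1),\qquad e_1\le\frac{2g-2}{d}.
\end{equation}
The pencil is Maroni-general if $e_1-e_{d-1}\le1$.

Let $U,U'\subseteq\LL$ be non-zero $\KK$-subspaces, and let $UU'$ be the span of their products. The theorem of Hou, Leung and Xiang \cite{HLX} states that $\dim UU'\ge\dim U+\dim U'-\dim H$, where $H$ is the intermediate field stabilizing $UU'$. As $z$ is primitive, this gives
\begin{equation}\label{kneser}
\dim UU'\ge\min\{d,\ \dim U+\dim U'-1\}.
\end{equation}

For a bundle $\mathcal M=\bigoplus\OO(a_i)$ on $\PP^1$, let $\mathcal M_j$ be the generic fibre of $\bigoplus_{a_i\ge j}\OO(a_i)$. Then $h^0(\mathcal M)=\sum_{j\ge0}\dim\mathcal M_j$, and a morphism $\mathcal M\otimes\mathcal M'\to\mathcal M''$ sends $\mathcal M_i\otimes\mathcal M'_j$ into $\mathcal M''_{i+j}$. So \eqref{kneser} yields the following known fact (see \cite[Theorem 5.1]{LV}).

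\begin{lemma}\label{types}
Let $N,N'$ be line bundles on $F$, and let $(a_i)$, $(a'_j)$, $(a''_l)$ be the splitting types of $z_*N$, $z_*N'$, $z_*(N\otimes N')$. Then $a''_{i+j-1}\ge a_i+a'_j$ whenever $i+j-1\le d$.
\end{lemma}

Taking $N=\omega_F$, $N'=\OO_F$ and $j=2$ we get $e_{l+1}\ge e_l-e_{d-1}-2$. Hence
\begin{equation}\label{tail}
e_{l+1}+1\ge e_l/2\qquad(1\le l\le d-2).
\end{equation}

\begin{lemma}\label{small}
If $D$ is an effective divisor of degree $\delta$, with $1\le\delta\le g$, then
$$h^0(D)-1\le\delta\left(\frac1d+\frac{2(\delta+d)}{g}\right).$$
\end{lemma}

\begin{proof}
Let $\rho$ be the number of summands of $z_*\OO(D)$ of non-negative degree, and let $b\le\delta/d$ be the largest degree. Put $n=\lfloor g/\delta\rfloor\ge g/2\delta$. Since $\chi(\OO(nD))\le1$, the bundle $z_*\OO(nD)$ has a summand of negative degree. Repeated use of \eqref{kneser} then gives $n(\rho-1)<d$, so $\rho-1\le 2d\delta/g$. Finally $h^0(D)-1\le b+(\rho-1)(b+1)$.
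\end{proof}

\subsection{The inequality for singular models}

An \emph{order} is a subsheaf of $\OO_{\PP^1}$-algebras $\mathcal R\subseteq z_*\OO_F$ of finite colength. It defines an integral curve with normalization $F$, whose arithmetic genus is $g$ plus the colength.

\begin{prop}\label{parabola}
Let $\mathcal R$ be an order of arithmetic genus $p$, and let $\mathcal M$ be a torsion-free $\mathcal R$-module of rank one. For every real $\sigma\ge p+2p/d+d+2$ we have
$$h^0(\mathcal M)\le\frac{(\sigma+\chi(\mathcal M))^2}{4\sigma}.$$
\end{prop}

\begin{proof}
We adapt the proof of the discrete planar Brunn--Minkowski inequality (compare \cite{GS}). Put $n_0=h^0(\mathcal M)$, $n_1=h^1(\mathcal M)$ and $\chi=n_0-n_1$. The statement is clear if $n_0n_1=0$, so assume that both are positive.

Write $(\,\cdot\,)^*=\mathcal Hom(\,\cdot\,,\omega_{\PP^1})$. Then $h^0(\mathcal M^*)=n_1$ and $h^0(\mathcal R^*)=p$. Set
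$$x_i=\dim\mathcal M_i,\qquad y_j=\dim\mathcal M^*_j,\qquad \kappa_l=\dim\mathcal R^*_l .$$
The bundle $\mathcal R^*$ has a summand $\OO(-2)$, so $\kappa_l<d$ for $l\ge0$. The natural pairing $\mathcal M\otimes\mathcal M^*\to\mathcal R^*$ is generically the product of two one-dimensional $\LL$-spaces. Let $a$, resp.\ $b$, be the number of indices $i\ge0$ with $x_i>0$, resp.\ $y_i>0$. By \eqref{kneser},
$$\kappa_{i+j}\ge x_i+y_j-1\qquad(0\le i<a,\ 0\le j<b).$$
For $s\in[0,1)$ take $i=\lfloor as\rfloor$ and $j=\lfloor bs\rfloor$. As $\kappa$ is non-increasing, we have $\kappa_{\lfloor(a+b)s\rfloor-1}\ge x_i+y_j-1$. Integrating in $s$ and using $\kappa_{-1}\le d$, we get
$$p+d+a+b\ge(a+b)\Big(\frac{n_0}a+\frac{n_1}b\Big)\ge(\sqrt{n_0}+\sqrt{n_1})^2=:\sigma_0 .$$
The conductor $\mathfrak c$ of $\mathcal R$ has degree at most $2(p-g)$ \cite[IV.11]{Serre}, and $\mathcal R^*\subseteq z_*\omega_F(\mathfrak c)$. Since $\kappa_{a+b-2}>0$, it follows that $a+b-2\le(2p-2)/d$. Hence $\sigma_0\le\sigma$. To conclude, note that $n_0=(\sigma_0+\chi)^2/4\sigma_0$, that $\sigma_0\ge|\chi|$, and that $(\sigma+\chi)^2/4\sigma$ is increasing for $\sigma\ge|\chi|$.
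\end{proof}

\section{Flat forms and foliations}\label{sec:forms}

\subsection{Preliminaries on fibred surfaces}

Let $f\colon S\to B$ be non-isotrivial of genus $g\ge 2$. The unitary rank does not decrease under base change \cite[Section 2.1]{GST}, so we assume that $f$ is semistable. We use two known results. In both, $\Delta\subset B$ is a small disc of regular values.

\begin{thm}[Lifting lemma \cite{PT}, see {\cite[Section 2.2]{GST}}]\label{lifting}
Every flat section of $\mathcal U$ over $\Delta$ lifts to a closed holomorphic $1$-form on $f^{-1}(\Delta)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{GST}}]\label{cdf}
Let $\omega_1,\dots,\omega_r$, $r\ge2$, be closed holomorphic $1$-forms on $f^{-1}(\Delta)$ with $\omega_i\wedge\omega_j=0$ and with independent restrictions to a general fibre. After shrinking $\Delta$, they are pull-backs of holomorphic forms under a morphism from $f^{-1}(\Delta)$ to a smooth projective curve.
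\end{thm}

From now on $\Bbbk$ is an algebraic closure of $\C(B)$, the general fibre $F$ is a curve over $\Bbbk$, and $z\colon F\to\PP^1$ is a primitive pencil of degree $d$. Fix a non-constant $t\in\C(B)$. The bundle $E=\Omega^1_S|_F=\Omega^1_{F/\C}$ sits in the Kodaira--Spencer sequence
\begin{equation}\label{KS}
0\to\OO_F\,dt\to E\to\omega_F\to0,
\end{equation}
which does not split. Its rational sections are the forms $G\,dz+H\,dt$ with $G,H\in\LL$. The trace $G\,dz+H\,dt\mapsto\Tr(G)\,dz+\Tr(H)\,dt$ preserves regularity, so it gives a splitting
$$z_*E=\omega_{\PP^1}\oplus\OO\,dt\oplus\mathcal E,$$
where $\mathcal E$ is the part of trace zero. Let $\gamma_1\ge\dots\ge\gamma_{2d}$ be the splitting type of $z_*E$. As $E\cong E^\vee\otimes\omega_F$, duality gives $\gamma_i+\gamma_{2d+1-i}=-2$. Therefore
\begin{equation}\label{isotropy}
\text{at most $d$ of the $\gamma_i$ are non-negative, and one of these is $0$.}
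\end{equation}
In particular $\mathcal E$ has at most $d-1$ summands of non-negative degree.

Let $V\subseteq H^0(F,E)$ be the preimage of the generic fibre of $\mathcal U$. By Theorem \ref{lifting},
$$V=\Bbbk\,dt\oplus V_0,\qquad V_0=V\cap H^0(\mathcal E),\qquad\dim V_0=u_f .$$
Over a small disc, an element of $V$ is a combination of closed forms with coefficients depending only on $t$. Hence for each $\omega\in V$ there is a unique $\nabla\omega\in V_0$ such that
\begin{equation}\label{nabla}
d\omega=dt\wedge\nabla\omega .
\end{equation}
On $V_0$ the operator $\nabla$ is a connection with respect to the derivation $\partial_t$ of $\Bbbk$.

If $\gamma_1=0$, then $u_f\le\min\{g,d-1\}$, and all the bounds of the Introduction hold. \emph{We assume from now on that $\gamma_1\ge1$.}

\subsection{The foliation}

The first summand of $z_*E$ gives a non-zero map $z^*\OO(\gamma_1)\to E$. Let $N\subset E$ be the saturation of its image. It has positive degree, so \eqref{KS} identifies it with $\omega_F(-D)$, where $D$ is effective of degree
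$$\delta=2g-2-\deg N\ge1 .$$
Let $X$ be the rational vector field annihilated by $N$ and normalized by $X(t)=1$. Contraction with $X$ identifies $E/N$ with $\OO_F(D)$. The Lie derivative $\Lie$ acts on the rational sections of $N$ and of its powers.

\begin{defn}
We set $W_0=V\cap H^0(N)$ and, for $k\ge1$,
$$W_k=\{\omega\in W_0\mid \Lie^i\omega\in W_0\text{ for all }i\le k\}.$$
These are $\Bbbk$-vector spaces. We put $m=\dim V/(W_0\oplus\Bbbk\,dt)$, so that $m\le h^0(D)-1$.
\end{defn}

For $\omega\in W_0$, Cartan's formula and \eqref{nabla} give
\begin{equation}\label{cartan}
\Lie\omega=\nabla\omega-(\nabla\omega)(X)\,dt .
\end{equation}
So $W_{k+1}$ is the kernel of the map $W_k\to V/(W_0\oplus\Bbbk\,dt)$, $\omega\mapsto\nabla\Lie^k\omega$, which is $\Bbbk$-linear by the Leibniz rule. Hence
\begin{equation}\label{chain}
u_f\le\dim W_k+(k+1)m .
\end{equation}

For $P\in D$ and $n\ge0$, let $\Lambda^k_P(N^n)$ be the space of germs $s$ of $N^n$ at $P$ such that $\Lie^is$ is regular for all $i\le k$. Then $\Lambda^k_P(\OO)$ is a ring, and each $\Lambda^k_P(N^n)$ is a module over it. The germs of elements of $W_k$ lie in $\Lambda^k_P(N)$.

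\begin{lemma}\label{local}
Let $\mu$ be the multiplicity of $D$ at $P$. The space $\Lambda^k_P(N^n)$ has codimension $k\mu$ and contains all germs of order at least $k(\mu+1)$. The order of any other of its elements is a multiple of $\mu+1$.
\end{lemma}

\begin{proof}
Let $w$ be a local parameter at $P$. Then $N$ is generated by $\theta=dt-a\,dw$, with $a$ of order $\mu$. In the coordinates $(w,t)$ we have $X=\partial_t+a^{-1}\partial_w$ and $\Lie\theta=c\,\theta$, where $c=\partial_ta/a$ is regular. In the frame $\theta^n$, the operator $\Lie$ is thus $a^{-1}\partial_w+\partial_t+nc$. It lowers every positive order by exactly $\mu+1$. This proves the assertions on orders, and shows that the codimension is at least $k\mu$.

The operator sends regular germs to germs with a pole of order at most $\mu$. So $\Lambda_P^{i+1}$ is cut out in $\Lambda_P^i$ by at most $\mu$ linear conditions, and the codimension is exactly $k\mu$.
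\end{proof}

\subsection{Main estimates}

We first treat the case in which $\delta$ is small.

\begin{prop}\label{parity}
If $m=0$, then $u_f\le(g+1)/2$. If $\delta\le g$, then
$$u_f\le\frac g2+\frac{4g}d+8(\delta+d).$$
\end{prop}

\begin{proof}
Suppose that $m=0$ and $u_f\ge 2$. Then $\Lie$ is a connection on $W_0$, and $d\omega=dt\wedge\Lie\omega$ for $\omega\in W_0$. Its horizontal sections over a small disc give $u_f$ forms as in Theorem \ref{cdf}. So the fibres dominate a fixed curve of genus at least $u_f$. The degree is at least $2$ because $f$ is not isotrivial, and the Hurwitz formula gives $u_f\le(g+1)/2$.

Suppose now that $m\ge1$. Let $\varphi$ be a general element of the $(m+1)$-dimensional image of $V$ in $H^0(D)$. Let $D'\le D$ be its polar divisor, of degree $\delta'\geq 1$. Then $m\le h^0(D')-1$. Put $k=\lceil2g/\delta'\rceil$.

Assume that $\omega\neq0$ and $\varphi\omega$ both lie in $W_k$. At a point $P\in D'$ their orders differ by an integer between $1$ and $\mu$. By Lemma \ref{local}, $\omega$ has order at least $k(\mu+1)$ at $P$. So $\omega$ vanishes on $kD'$, which is impossible since $k\delta'>\deg N$. Therefore $W_k$ and $\varphi W_k$ are independent subspaces of $H^0(N(D))=H^0(\omega_F)$, and $\dim W_k\le g/2$. As $k+1\le4g/\delta'$, we conclude by \eqref{chain} and Lemma \ref{small}.
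\end{proof}

By Lemma \ref{local}, the elements of $W_k$ are sections on a model of $F$ with cusps along $D$. The function $z$ need not be regular on this model, so Proposition \ref{parabola} does not apply directly. We remedy this by a degeneration.

Change the coordinate on $\PP^1$ by an element of $\mathrm{PGL}_2(\C)$ so that $z(P)\ne0,\infty$ for $P\in D$. Let $\mu_P$ be the multiplicity of $D$ and $\nu_P$ the ramification index of $z$ at $P$. Put
$$D_1=\sum_{P\in D}\max\{0,\mu_P+1-\nu_P\}\,P .$$

\begin{prop}\label{limit}
For every $k\ge0$ there are an order $\mathcal R$ of arithmetic genus at most $g+k\delta$ and an $\mathcal R$-submodule $\mathcal M\subseteq z_*N$ of colength $k\delta$, contained in $z_*N(-kD_1)$, such that
$$\dim W_k\le h^0(\mathcal M)+3k\sqrt{d\delta}.$$
\end{prop}

\begin{proof}
For $P\in D$ let $\Xi_P=N_P/\mathfrak m_P^{k(\mu_P+1)}N_P$, and let $\Lambda_P\subseteq\Xi_P$ be the image of $\Lambda^k_P(N)$. It has dimension $k$. Let $\ell$ be the nilpotent operator of multiplication by $\log(z/z(P))$ on $\Xi_P$, and put $\Lambda_P(s)=\exp(s\ell)\Lambda_P$.

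The subspaces $\Lambda(s)=\bigoplus\Lambda_P(s)$ of $\Xi=\bigoplus\Xi_P$ define a morphism from the projective $s$-line to a Grassmannian. Its degree is at most $\sum k\cdot k(\mu_P+1)\le2k^2\delta$. So the bundle $\mathcal Q$ with fibres $\Xi/\Lambda(s)$ is globally generated, of degree at most $2k^2\delta$.

The limit $\Lambda_P(\infty)$ is stable under $\Lambda^k_P(\OO)$. It is also stable under every $\exp(s\ell)$, hence under $\ell$, hence under $\OO_{\PP^1,z(P)}$. Let $\mathcal M\subseteq z_*N$ be defined by the conditions $\Lambda_P(\infty)$. Let $\mathcal R$ consist of the functions whose germ at each $P\in D$ lies in the ring generated by $\Lambda^k_P(\OO)$ and $\OO_{\PP^1,z(P)}$. By Lemma \ref{local} the colengths are as stated. Moreover $\Lambda_P(\infty)$ has dimension $k$, so it is killed by $(z-z(P))^k$. This gives $\mathcal M\subseteq z_*N(-kD_1)$.

Put $J=\lfloor k\sqrt{\delta/d}\rfloor$ and $H=H^0(F,N(J\,z^*\infty))$, and consider the evaluation map $\psi\colon H\otimes\OO\to\mathcal Q$. The image of $\psi$ and the torsion-free quotient of its cokernel are globally generated. So the torsion of the cokernel has length at most $2k^2\delta$. Hence, for some $j\in\{0,\dots,J\}$, the dimension of $\ker\psi(j)$ exceeds the generic value by at most $2k^2\delta/(J+1)$.

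Now $z^jW_k\subseteq\ker\psi(j)$, while $\ker\psi(\infty)=H^0(\mathcal M(J))$ has at least the generic dimension. Therefore
$$\dim W_k\le h^0(\mathcal M(J))+\frac{2k^2\delta}{J+1}\le h^0(\mathcal M)+Jd+\frac{2k^2\delta}{J+1}\le h^0(\mathcal M)+3k\sqrt{d\delta}.\qedhere$$
\end{proof}

The term $2p/d$ in Proposition \ref{parabola} is negligible only when $d$ is large. For bounded $d$ we use the following substitute. Its first part is a finite-order version of the classical bound for the abelian relations of a planar web.

\begin{prop}\label{bounded}
Put $\lambda=X(z)$.
\begin{enumerate}
\item If $\lambda\notin\KK$, then $\dim W_{d-1}\le d(d-1)$.
\item If $\lambda\in\KK$ and $\delta<e_{d-1}+2$, then $m=0$.
\item If $\lambda\in\KK$ and $k\delta>8gd$, then $\dim W_{k+1}\le3k\sqrt{d\delta}$.
\end{enumerate}
\end{prop}

\begin{proof}
The rational sections of $N$ are the forms $h\theta_0$, with $h\in\LL$ and $\theta_0=dz-\lambda\,dt$. We have $\Lie\theta_0=(\partial_z\lambda)\theta_0$. If $h\theta_0\in W_0$, then $h\,dz$ is holomorphic on $F$, so $\Tr h=0$.

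(1) By primitivity $\LL=\KK(\lambda)$. Choose a general $y\in\C$. The fibre $z=y$ is unramified, and $\lambda$ takes distinct finite values $\lambda_1,\dots,\lambda_d$ on it. If $\dim W_{d-1}>d(d-1)$, there is a non-zero $h\theta_0\in W_{d-1}$ such that the least order $j$ of $h$ on this fibre is at least $d-1$. Let $h_1,\dots,h_d$ be the coefficients of $(z-y)^j$ in $h$ at the $d$ points. For $i\le d-1$, the coefficient of $(z-y)^{j-i}\theta_0$ in $\Lie^i(h\theta_0)$ at the $s$-th point is $j(j-1)\cdots(j-i+1)\lambda_s^ih_s$. Taking traces gives $\sum_s\lambda_s^ih_s=0$ for $0\le i\le d-1$. So all the $h_s$ vanish, a contradiction.

(2) The divisor $D$ is contained in a sum of $\delta$ fibres of $z$. By the assumption on $\delta$, the trace-zero part of $(z_*\OO_F)(\delta)$ has no sections. So $H^0(D)\subset\KK$. For $\omega=G\,dz+H\,dt\in V_0$, the function $\omega(X)=G\lambda+H$ lies in $\KK$ and has trace zero. Hence it vanishes, and $V_0\subseteq W_0$.

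(3) Let $P\in D$. The function $X(z-z(P))=\lambda-\partial_t(z(P))$ has order $\nu_P-\mu_P-1$ at $P$. This order is a multiple of $\nu_P$, because the function lies in $\KK$. So either $\mu_P+1\ge2\nu_P$, or $\mu_P+1=\nu_P$. Let $D_0$ be the part of $D$ supported at the points of the second kind. Then $\deg D_1\ge(\delta-\deg D_0)/2$.

If $\deg D_0\le\delta/2$, then $k\deg D_1>2g$. So $h^0(\mathcal M)=0$ in Proposition \ref{limit}, and we are done.

Assume $\deg D_0>\delta/2$, so that $k\deg D_0>2gd$. We show that $W_{k+1}=0$. At $P\in D_0$ the function $\lambda$ is regular, $\theta_0$ generates $N$, and $X$ preserves $\OO_{\PP^1,z(P)}$. In particular the conditions $\Lambda^k_P(N^{d-1})$, for $P\in D_0$, define a subsheaf of $z_*N^{d-1}$ of colength $k\deg D_0$. This subsheaf has negative degree. If $\omega_1,\omega_2\in W_k$ were independent over $\KK$, then by primitivity the $d$ monomials $\omega_1^i\omega_2^{d-1-i}$ would generate it generically, which is impossible. So $W_k$ spans at most a line over $\KK$.

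Suppose that $0\ne h\theta_0\in W_{k+1}$. Then $X(h)/h\in\KK$. Also $\LL=\KK(h)$, since $\Tr h=0$. The form $h\theta_0$ cannot vanish on $kD_0$. So by Lemma \ref{local} there is a point $P\in D_0$ where the order of $h$ is a multiple of $\mu_P+1=\nu_P$. Multiply $h$ by an element of $\KK$ to obtain a unit $h_0$ at $P$. The function $X(h_0)/h_0\in\KK$ has order at least $-\mu_P>-\nu_P$ at $P$, so it is regular there.

Thus the ring $\OO_{\PP^1,z(P)}[h_0]\subseteq\OO_{F,P}$ is stable under $X$. By Lemma \ref{local}, all its non-zero elements have order divisible by $\mu_P+1\ge2$. This is absurd, because its field of fractions is $\LL$.
\end{proof}

\section{Bounds on the unitary rank}\label{sec:bounds}

We keep the notation of Section \ref{sec:forms}. We begin with the bound that uses only first-order information.

\begin{thm}\label{semistable}
If $\deg N\le g-1$, and in particular if $\Omega^1_S|_F$ is semistable, then
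$$u_f\le h^0(E)-1\le\frac g2+\frac{g-1}{2d}+\frac{d-1}2 .$$
\end{thm}

\begin{proof}
Let $\alpha_1\ge\dots\ge\alpha_r$ and $\beta_1\ge\dots\ge\beta_\rho$ be the non-negative entries of the splitting types of $z_*N$ and $z_*\OO(D)$. Then $\alpha_1=\gamma_1$, and $r+\rho\le d$ by duality. Lemma \ref{types} gives $e_{i+j-1}\ge\alpha_i+\beta_j$. By \eqref{scroll} it is enough to prove
\begin{equation}\label{goal}
2h^0(E)\le g+\frac{e_1}2+d+1 .
\end{equation}

\emph{Case 1: $\beta_1\ge\alpha_1$.} Here $2\gamma_1\le e_1$. Let $\gamma_1,\dots,\gamma_n$ be the non-negative $\gamma_i$. By \eqref{isotropy}, $n\le d$ and $\gamma_n=0$. We claim that $e_l\ge\gamma_l+\gamma_{l+1}$ for $l<n$.

Let $\Gamma$ be the generic fibre of the sum of the first $l+1$ summands of $z_*E$. If $\Gamma$ consists of rational sections of $N$, then $e_l\ge\alpha_l+\beta_1\ge\gamma_l+\gamma_1$. Otherwise, the part of $\Gamma$ lying in $N$ and the image of $\Gamma$ in $E/N$ are both non-zero, and their dimensions add up to $l+1$. Their product lies in $\Gamma\wedge\Gamma$, so $\dim\Gamma\wedge\Gamma\ge l$ by \eqref{kneser}. But $\Gamma\wedge\Gamma$ is spanned by images of maps $\OO(\gamma_i+\gamma_j)\to z_*\omega_F$ with $i<j\le l+1$. The claim follows.

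Summing over $l$, we get $g\ge2\sum_{i\le n}\gamma_i-\gamma_1+n-1$. As $h^0(E)=\sum_{i\le n}\gamma_i+n$, this proves \eqref{goal}.

\emph{Case 2: $\beta_1<\alpha_1$.} Put $\alpha_i=-1$ for $i>r$. By Riemann--Roch, $h^0(N)\le h^0(D)$. So there is a least $j\le\rho$ with $\alpha_j\le\beta_j$, and $j\ge2$. Put $n=r+\rho$. List the non-negative $\alpha$'s and $\beta$'s as $c_1,\dots,c_n$, starting with
$$\beta_1,\ \alpha_1,\ \beta_2,\ \alpha_2,\ \dots,\ \beta_{j-1},\ \alpha_{j-1},\ \beta_j$$
and continuing with the remaining ones in non-increasing order. From $\beta_j$ on, each term is the smallest so far. Also $2c_1\le e_1$.

For $1\le l<n$, the first $l+1$ terms are $\alpha_1,\dots,\alpha_p$ and $\beta_1,\dots,\beta_q$, with $p+q=l+1$. One of $\alpha_p,\beta_q$ is $c_{l+1}$, and the other is at least $c_l$. Hence $e_l\ge c_l+c_{l+1}$.

If $n<d$, put $\Sigma=c_1+\dots+c_n$. By \eqref{tail} we have $e_n+1\ge c_n$, so $g\ge2\Sigma-c_1+n-1$. Moreover $h^0(E)\le h^0(N)+h^0(D)=\Sigma+n$.

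If $n=d$, put $\Sigma=c_1+\dots+c_{d-1}$. Again $g\ge2\Sigma-c_1+n-1$. By \eqref{isotropy}, the sum of the summands of $z_*E$ of positive degree has rank at most $d-1$. It is an extension of a subsheaf of $z_*\OO(D)$ by a subsheaf of $z_*N$, so its degree is at most $\Sigma$. Thus again $h^0(E)\le\Sigma+n$.

In both situations \eqref{goal} follows.
\end{proof}

We now turn to Maroni-general pencils. The next proposition reduces the problem to the size of $W_k$. Unlike \eqref{chain}, it involves no multiple of $m$.

\begin{prop}\label{plucker}
If the pencil is Maroni-general, then for every $k\ge0$
$$u_f\le\frac g2+(2k+2)d+2\dim W_k .$$
\end{prop}

\begin{proof}
Put $e=e_{d-1}+2$, so that $(d-1)e\le g+d-1$. Let $b\geq 0$ be the largest degree of a summand of $z_*\OO(D)$. Lemma \ref{types} gives
\begin{equation}\label{ab}
\gamma_1+b\le e_1\le e-1 .
\end{equation}
If $2b\ge e$, then $u_f\le h^0(\mathcal E)\le(d-1)(\gamma_1+1)\le(d-1)e/2$, and we are done. Assume $2b<e$.

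Let $y$ be the coordinate on a second copy of $\PP^1$. Consider the trivial bundle $\mathcal V=V_0\otimes\OO_{\PP^1}$, and extend $\nabla$ to it by $\partial_ty=0$. A rational section of $\mathcal V$ can be written as $G\,dz+H\,dt$, with $G,H$ rational functions on $F\times\PP^1$. Let $\mathcal H^j\subseteq\mathcal V$ be the subsheaf where $G$ and $H$ vanish to order at least $j$ along the graph $z=y$; thus $\mathcal H^j=\mathcal V$ for $j\le0$. This is the osculating filtration of $V_0\subseteq H^0(\mathcal E)$. The $j$-th Taylor coefficient is a morphism
$$\ini_j\colon\mathcal H^j\to\mathcal E\otimes\omega_{\PP^1}^{j}$$
with kernel $\mathcal H^{j+1}$. Its rank is at most $d-1$, because $V_0$ lies in the sum of the summands of $\mathcal E$ of non-negative degree.

For $j\ge0$ and $0\le l\le k+1$ define
$$\mathcal F^{j,l}=\{v\in\mathcal V\mid\nabla^iv\in\mathcal H^{j+1-i}\text{ for }0\le i<l,\ \ \nabla^iv\in\mathcal H^{j-i}\text{ for }l\le i\le k\}.$$
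By the Leibniz rule these are $\OO$-submodules. We have $\mathcal F^{0,0}=\mathcal V$ and $\mathcal F^{j,k+1}=\mathcal F^{j+1,0}$, so they form a finite filtration of $\mathcal V$. Let $\mathcal G^{j,l}=\mathcal F^{j,l}/\mathcal F^{j,l+1}$ for $l\le k$. It is zero if $l>j$. Otherwise $v\mapsto\ini_{j-l}(\nabla^lv)$ embeds it $\OO$-linearly in $\mathcal E\otimes\omega_{\PP^1}^{j-l}$.

Let $n_j=\rk\mathcal G^{j,0}$. Then $n_j\le d-1$ and $\deg\mathcal G^{j,0}\le n_j(\gamma_1-2j)$.

Let now $1\le l\le j$ and $v\in\mathcal F^{j,l}$, and write $\nabla^{l-1}v=G\,dz+H\,dt\in\mathcal H^{j-l+2}$. By \eqref{nabla}, the coefficient of $dz$ in $\nabla^lv$ is $\partial_tG-\partial_zH$. It vanishes to order at least $j-l+1$ along the graph. So $\ini_{j-l}(\nabla^lv)$ is a multiple of $dt$. Thus $\mathcal G^{j,l}$ embeds in the trace-zero part of $z_*\OO_F$, twisted by $\omega_{\PP^1}^{j-l}$. Hence $\deg\mathcal G^{j,l}\le-e\rk\mathcal G^{j,l}$.

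The degrees of all the $\mathcal G^{j,l}$ add up to $0$, and their ranks add up to $u_f$. Together with \eqref{ab}, this gives
\begin{equation}\label{weights}
u_f\le\sum_{j\ge0}n_j\Big(1+\frac{\gamma_1-2j}e\Big)\le\sum_{j\ge0}n_j\,\frac{2e-1-b-2j}{e}.
\end{equation}
For $j\le b$ the last weights are positive. So these terms contribute at most
$$(d-1)\frac{(b+1)(2e-1-2b)}e\le(d-1)\Big(\frac e2+1\Big).$$
All the weights are at most $2$. So the terms with $b<j\le b+k$ contribute at most $2k(d-1)$, and the remaining ones at most $2\rk\mathcal F^{b+k+1,0}$.

No non-zero section of $\OO(D)$ vanishes to order $b+1$ along a fibre of $z$. Therefore $\mathcal H^{b+1}\subseteq W_0\otimes\OO$. A rational section of $\mathcal F^{b+k+1,0}$ is, after clearing denominators, a polynomial in $y$ whose coefficients $\omega$ satisfy $\nabla^i\omega\in W_0$ for all $i\le k$. By \eqref{cartan} these coefficients lie in $W_k$. So $\rk\mathcal F^{b+k+1,0}\le\dim W_k$, and the statement follows from \eqref{weights}.
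\end{proof}

For the two asymptotic theorems it is enough to consider a sequence of fibrations with $d/g\to0$ and to bound $\limsup u_f/g$. We may pass to subsequences. So we assume that $\delta/g\to x\in[0,2]$, and that $d$ is either constant or tends to infinity.

Suppose that $d\to\infty$, and fix $k$. Apply Proposition \ref{parabola} to $z_*\OO(D)$ with $\sigma=g+o(g)$. Apply it also to the module $\mathcal M$ of Proposition \ref{limit}, with $\sigma=g+k\delta+o(g)$ and $\chi(\mathcal M)=g-1-(k+1)\delta$. We obtain
\begin{equation}\label{asymp}
\limsup\frac mg\le\frac{x^2}4,\qquad\qquad\limsup\frac{\dim W_k}g\le\frac{(2-x)^2}{4(1+kx)} .
\end{equation}

\begin{thm}\label{maroni}
For any sequence of non-isotrivial fibrations whose general fibres have primitive Maroni-general pencils with $d/g\to0$, we have $\limsup u_f/g\le1/2$.
\end{thm}

\begin{proof}
Suppose that $d\to\infty$. If $x=0$, apply Proposition \ref{parity}. If $x>0$, Proposition \ref{plucker} and \eqref{asymp} give $\limsup u_f/g\le\frac12+\frac2{1+kx}$ for every $k$, and we let $k$ tend to infinity.

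Suppose that $d$ is constant. We may assume that one of the following holds along the whole sequence.
\begin{itemize}
\item $\lambda\notin\KK$. Apply Propositions \ref{bounded}(1) and \ref{plucker}.
\item $\lambda\in\KK$ and $x=0$. As $e_{d-1}\sim g/(d-1)$, Proposition \ref{bounded}(2) gives $m=0$ for large $g$. Apply Proposition \ref{parity}.
\item $\lambda\in\KK$ and $x>0$. Fix $k>8d/x$. Then $\dim W_{k+1}=o(g)$ by Proposition \ref{bounded}(3). Apply Proposition \ref{plucker}.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{general}
For any sequence of non-isotrivial fibrations whose general fibres have primitive pencils with $d\to\infty$ and $d/g\to0$, we have $\limsup u_f/g\le13/25$.
\end{thm}

\begin{proof}
By Theorem \ref{semistable} we may assume $\deg N\ge g$, so that $x\le1$. By Proposition \ref{parity} we may assume $x>0$. Then \eqref{chain} and \eqref{asymp} give, for every $k\ge 0$,
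$$\limsup\frac{u_f}g\le\phi_k(x):=\frac{(2-x)^2}{4(1+kx)}+\frac{(k+1)x^2}4 .$$
Each $\phi_k$ is convex on $[0,1]$. We choose $k$ according to $x$.
\begin{itemize}
\item If $x\le2/5$, take $k=\lceil1/x\rceil$. Then $\phi_k(x)\le\frac{(2-x)^2}8+\frac{x+2x^2}4=\frac12-\frac x4+\frac{5x^2}8\le\frac12$.
\item If $2/5\le x\le1/2$, take $k=2$. We have $\phi_2(2/5)=107/225$ and $\phi_2(1/2)=15/32$.
\item If $1/2\le x\le4/5$, take $k=1$. We have $\phi_1(1/2)=1/2$ and $\phi_1(4/5)=13/25$.
\item If $4/5\le x\le1$, take $k=0$. We have $\phi_0(4/5)=13/25$ and $\phi_0(1)=1/2$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}\label{window}
We have
$$\phi_1(x)-\frac12=\frac{(2x-1)(x^2+2x-2)}{4(1+x)}.$$
So the proof gives Xiao's coefficient $1/2$ unless $\sqrt3-1<x<1$. In the range $1\ll d\ll g$, the only case left open for primitive pencils is that of a destabilizing subbundle of $\Omega^1_S|_F$ whose degree lies asymptotically between $g$ and $(3-\sqrt3)g$.
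\end{rem}

\section{Examples}\label{sec:ex}

We now show that \eqref{sharp} is sharp up to the term $(d-1)/2$. Let $T_d$ be the Chebyshev polynomial, defined by $T_d\big(\frac{v+v^{-1}}2\big)=\frac{v^d+v^{-d}}2$. We detect the unitary summand through eigenspaces of abelian covers, as in \cite{CD,Lu}. The dihedral quotients used below appear, for $n=2$, in \cite{TTV}.

\begin{thm}\label{examples}
Let $d$ be an odd prime and let $n$ be a prime with $n\equiv1\pmod d$. Let $f$ be a semistable reduction of the family of curves
$$F_t\colon\quad y^n=T_d(x)-t .$$
Then $f$ is non-isotrivial, of genus $g=(n-1)(d-1)/2$ and gonality $d$. The bundle $\Omega^1_S|_F$ is stable, and
$$u_f=\frac{d+1}{2d}\,g,\qquad q_f=0 .$$
\end{thm}

\begin{proof}
The genus is given by the Hurwitz formula. As $n\ge2d+1$, we have $g>(d-1)^2$. Since $d$ is prime, Castelnuovo's inequality shows that $y$ defines the only pencil of degree at most $d$. This pencil is totally ramified only over $\infty$, and its other branch points are given by $y^n=\pm1-t$. So the isomorphism class of $F_t$ determines $(t-1)/(t+1)$ up to inversion, and $f$ is not isotrivial.

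\emph{The unitary rank.} The curve $F_t$ is the quotient of
$$\widetilde F_t\colon\quad y^n=\tfrac12(v^d+v^{-d})-t$$
by the involution $\iota\colon v\mapsto v^{-1}$. The curve $\widetilde F_t$ is a $\Z/d\times\Z/n$-cover of the $v^d$-line branched at four points. So each eigenspace of $H^1(\widetilde F_t,\C)$ has dimension at most $2$. For $1\le j\le n-1$, the holomorphic part of the eigenspace with character $(i,j)$ has the basis
$$v^{a}\,y^{-j}\,\frac{dv}v,\qquad a\equiv i\pmod d,\quad|a|<\frac{jd}n .$$
The eigenspaces with $j=0$ vanish. Those with $i=0$ contain no $\iota$-invariant class, since the corresponding quotient is the $y$-line. Finally $\iota$ exchanges $(i,j)$ and $(-i,j)$. Counting dimensions, over the regular values of $f$ we get
$$R^1f_*\C=\bigoplus_{i=1}^{(d-1)/2}\ \bigoplus_{j=1}^{n-1}\mathbb H_{i,j},$$
where each $\mathbb H_{i,j}$ is a complex variation of Hodge structure of rank $2$.

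As $d$ and $n$ are distinct primes, the $\mathbb H_{i,j}$ are all Galois conjugate. If one of them were reducible, all would be. The monodromy, which is semisimple, would then be abelian and hence finite \cite[Section 4.2]{Del}, and $f$ would be isotrivial. So they are all irreducible. It follows that $q_f=0$, and that $\mathcal U$ corresponds to the sum of the $\mathbb H_{i,j}$ of pure type $(1,0)$.

By the basis above, $\mathbb H_{i,j}$ has pure type $(1,0)$ exactly when $d-i<jd/n$. For a given $i$ this holds for $(n-1)i/d$ values of $j$. Hence
$$u_f=2\sum_{i=1}^{(d-1)/2}\frac{(n-1)i}d=\frac{(n-1)(d^2-1)}{4d}=\frac{d+1}{2d}\,g .$$

\emph{Stability.} Write $T_d'=s_+s_-$, where $s_\pm$ has degree $(d-1)/2$ and vanishes at the critical points with $T_d=\pm1$. Let $\Pi$ be the reduced divisor on $F$ formed by the $d$ zeros of $y$ and the point $\infty$. The rational sections
$$\theta_\pm=n\,\frac{dy}y-\frac{dt}{t\mp1}=\frac{T_d'(x)\,dx-dt}{T_d(x)-t}-\frac{dt}{t\mp1}$$
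of $E$ are independent. They have simple poles along $\Pi$, with the same polar part, and $\theta_\pm$ vanishes at the zeros of $s_\pm$. So $\theta_+/s_+$ and $\theta_-/s_-$ define an inclusion $N_0^{\oplus2}\subset E$, where
$$N_0=\OO_F\Big(\tfrac{n(d-1)}2\,\infty-\Pi\Big),\qquad\deg N_0=g-\frac{d+3}2 .$$
Its colength is $d+1$. At each $P\in\Pi$ the map on fibres has kernel $[s_+:-s_-](P)$. So the cokernel has length one at each point of $\Pi$, and vanishes elsewhere.

Let $N'\subset E$ be a line subbundle. Its intersection with $N_0^{\oplus2}$ corresponds to a morphism $\psi\colon F\to\PP^1$, and
$$\deg N'\le\deg N_0-\deg\psi+\#\{P\in\Pi\mid\psi(P)=[s_+:-s_-](P)\}.$$
If $\psi$ is not constant, then $\deg\psi\ge d$, and $\deg N'\le\deg N_0+1\le g-2$. If $\psi$ is constant, the last term is at most $(d-1)/2$, because $x$ takes distinct values on $\Pi$. Again $\deg N'\le g-2$. So $E$ is stable.
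\end{proof}

We do not know whether \eqref{sharp} holds, up to a term depending only on $d$, for every primitive pencil without the assumption of semistability.

\end{document}
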